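\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pos}{pos}
\def\C{\mathfrak{C}}
\def\F{\mathfrak{F}}
\def\Fg{\mathfrak{F}_{\rm gr}}
\def\fL{\mathfrak{L}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\bB{{\bf B}}
\def\Gr{{\rm Gr}}
\def\qed{\hfill$\Box$\medskip}

\title{Optimal rank bounds for a pencil of commuting nilpotent matrices and an application to Artinian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ and $J$ be commuting nilpotent matrices over an infinite field.
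Harima and Watanabe bounded the rank of $M+\lambda J$ from below in terms of the action of $M$ on the simple modules of the commutator algebra of $J$.
We determine every rank compatible with this action, and we give optimal lower and upper bounds for the ranks of all powers of $M+\lambda J$.
A special case answers a question of Iarrobino and Khatami.
The results are then applied to decide exactly when the central simple modules force, and when they forbid, a weak Lefschetz element.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A=\bigoplus A_i$ be a graded Artinian algebra over an infinite field $K$.
A linear form $\ell$ is a weak Lefschetz element if every map $\times\ell:A_i\to A_{i+1}$ has maximal rank, and $A$ has the weak Lefschetz property (WLP) if such a form exists.
Fix two linear forms $y,z$, and put $M=\times y$ and $J=\times z$.
The central simple modules of $(A,z)$ are the non-zero spaces among
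\[
U_f=\big((0:z^f)+(z)\big)/\big((0:z^{f-1})+(z)\big),\qquad f\geq1,
\]
and $M$ induces a nilpotent map $G_f$ on each of them.
Harima and Watanabe \cite[Theorem~21]{HW1} proved that
\begin{equation}\label{HW}
\rank(M+\lambda J)\ \geq\ \rank J+\sum_f\rank G_f^{\,f}
\end{equation}
for most $\lambda\in K$, and deduced a sufficient condition for the WLP.
In \cite{HW2} and \cite{HW3} they used the same modules to establish the strong Lefschetz property.
For the interpretation of these properties by Jordan types see \cite{IMM}.

The purpose of this paper is to find out how much the maps $G=(G_f)$ really say about $M+\lambda J$.
We first treat arbitrary commuting nilpotent matrices of size $n$.
Our main result, Theorem~\ref{main}, attaches two explicit partitions to $J$ and $G$ and shows that, for most $\lambda$,
\[
\Lambda^-\ \leq\ \mbox{Jordan type of }(M+\lambda J)\ \leq\ \Lambda^+
\]
in the dominance order.
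{\em Both bounds are attained, for every $J$ and $G$ and in every characteristic.}
Here $\Lambda^-$ is the Jordan type of $y+z$ on a sum of modules $K[y,z]/(y^\mu,z^f)$, and $\Lambda^+$ is the Greene--Kleitman partition of a poset $\cD(G)$.
For the rank itself the answer is complete (Theorem~\ref{range}).
The values that occur for most $\lambda$ are precisely the integers $\rho$ with
\[
\rank J+\sum_f\rank G_f^{\,f}\ \leq\ \rho\ \leq\ n-\max_S\sum_{f\in S}\corank G_f ,
\]
where $S$ runs over the sets of positive integers containing no two consecutive ones.
If one also knows the action of $y$ on $A/(z)$ with its filtration, the lower bound (\ref{HW}) can be raised (Proposition~\ref{refined}).

In Section~4 we take the grading into account.
Theorem~\ref{graded} lists all possible ranks in each degree.
It shows that the condition of \cite{HW1} is necessary and sufficient for $G$ to force a weak Lefschetz element in the pencil, and that a condition of Hall type is necessary and sufficient for $G$ to allow one.
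Theorem~\ref{algebra} states the consequences for algebras.

The lower bound $\Lambda^-$ comes from a degeneration in the spirit of \cite{HW1} and \cite{HW3}, and we claim little novelty for it.
The substance of Theorem~\ref{main} is that $\Lambda^+$ is attained.
The closest earlier work concerns the case in which every $G_f$ is a single Jordan block.
The largest Jordan type is then the generic type $Q(P)$ of a nilpotent matrix commuting with a nilpotent matrix of type $P$.
Basili \cite{Ba1} found its number of parts, Oblak \cite{Ob} its largest part, and Khatami \cite{Kh1} its smallest part.
Oblak's conjectural algorithm for $Q(P)$ was proved correct by Basili \cite{Ba2}, and again by Irving, Ko\v{s}ir and Mastnak \cite{IKM}; see the surveys \cite{Kh2} and \cite{Ko}.
Iarrobino and Khatami \cite[Section~1.2]{IK} asked whether $Q(P)$ is the Greene--Kleitman partition of a certain poset $\cD_P$, and they proved this when $Q(P)$ has at most three parts.
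We know of no answer in general.
Corollary~\ref{IK} gives one.

By the theorem of Gansner \cite{Ga} and Saks \cite{Sa} (see also \cite{BF}), a nilpotent matrix with {\em independent} entries supported on a poset has the Greene--Kleitman type.
Garver, Patrias and Thomas \cite{GPT} used this for endomorphisms of quiver representations.
Our difficulty is that the entries of a matrix commuting with $J$ are repeated along diagonals, so the terms of a minor may cancel.
We keep the classical device of expanding minors as sums over disjoint paths, and we prevent cancellation by arranging the extremal path systems in a lattice.

One point remains open.
For graded modules and the $k$th power with $k\geq3$, we prove that our upper bound is attained only after the data have been repeated at least $k$ times (Proposition~\ref{powers}).

Throughout, $K$ is an infinite field of arbitrary characteristic, and ``for most $\lambda$'' means for all but finitely many $\lambda\in K$.

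\section{The commutator algebra and its fibres}

\subsection{A basis adapted to the central simple modules}

Let $V\neq0$ be a vector space of dimension $n$ and let $J\in\End(V)$ be nilpotent, with largest Jordan block of size $p$.
We regard $V$ as a $K[z]$-module with $z$ acting as $J$, and we write $\C(J)=\End_{K[z]}(V)$.
Put
\[
U_f=(\ker J^f+JV)/(\ker J^{f-1}+JV),\qquad m_f=\dim U_f .
\]
Thus $m_f$ is the number of Jordan blocks of size $f$.
Let $\Phi:\C(J)\to\prod_f\End(U_f)$ be the natural homomorphism (cf.\ \cite[Theorem~6]{HW1}).
We fix nilpotent maps $G_f\in\End(U_f)$ and study the fibre
\[
\F(G)=\Phi^{-1}(G),\qquad G=(G_f).
\]

Choose a Jordan basis $\bB_f$ for $G_f$.
It is a disjoint union of {\bf strings} $u_1,\dots,u_\mu$ with $G_fu_j=u_{j+1}$ and $G_fu_\mu=0$.
Lift each $u\in\bB_f$ to $\ker J^f$, keep its name, and call it a {\bf generator}.
The vectors $z^au$, with $u\in\bB_f$ and $0\leq a<f$, form a basis $\bB$ of $V$.
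The {\bf position} of $z^au$ is $\pos(z^au)=(a,b)$, where $a+b+1=f$.
We order positions by
\[
(a,b)\preceq(a',b')\iff a\leq a'\mbox{ and }b\geq b'.
\]

Let $u\in\bB_f$, $u'\in\bB_{f'}$ and $\max(0,f'-f)\leq h<f'$.
The {\bf elementary map} $E(u,u',h)$ is the $K[z]$-linear map that sends $u$ to $z^hu'$ and the other generators to $0$.
These maps form a basis of $\C(J)$.
Those with $(f',h)\neq(f,0)$ will be called {\bf radical}.
They form a basis of $\ker\Phi$.
A radical elementary map sends a basis vector either to $0$ or to one of strictly larger position.

Define $M_0\in\C(J)$ by $M_0z^au_j=z^au_{j+1}$ and $M_0z^au_\mu=0$ on every string.
Then $\F(G)=M_0+\ker\Phi$ is an affine space.
It is stable under adding multiples of $J$, since $J\in\ker\Phi$.
If $y$ acts as $M_0$, then $V$ is a direct sum of modules $K[y,z]/(y^\mu,z^f)$, one for each string of length $\mu$ in $\bB_f$.

\subsection{Two partitions}

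For a nilpotent matrix $N$ let $P(N)$ be its Jordan type and $\sigma_r(N)$ the sum of the $r$ largest parts.
Recall that $P(N)\leq P(N')$ in the dominance order means $\sigma_r(N)\leq\sigma_r(N')$ for all $r$.
Equivalently, $\rank N^k\leq\rank N'^k$ for all $k$.

For a finite poset $\cD$ let $c_r(\cD)$ be the largest size of a union of $r$ chains, and $\bar c_k(\cD)$ the largest size of a union of $k$ antichains.
Greene's theorem \cite{Gr2} says that $(c_r-c_{r-1})_{r\geq1}$ and $(\bar c_k-\bar c_{k-1})_{k\geq1}$ are conjugate partitions of $|\cD|$.
The first is the {\bf Greene--Kleitman partition} $\Lambda(\cD)$.

\begin{definition}
{\rm
The poset $\cD(G)$ is the set $\bB$, where $v<v'$ if either $\pos(v)\prec\pos(v')$ or $v'=M_0^jv$ for some $j\geq1$.
We put
\[
\Lambda^-=P(M_0+J),\qquad\Lambda^+=\Lambda(\cD(G)).
\]
}
\end{definition}

Both partitions depend only on the Jordan types of the $G_f$ (and $\Lambda^-$ on the characteristic).
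In characteristic zero a string of length $\mu$ in $\bB_f$ contributes the parts $\mu+f-1,\mu+f-3,\dots,|\mu-f|+1$ to $\Lambda^-$.
In any characteristic it contributes $\dim K[z]/(z^\mu,z^f)=\min(\mu,f)$ parts.
So the number of parts of $\Lambda^-$ is $\sum_f\corank G_f^{\,f}$, and $\rank(M_0+J)$ is the right side of (\ref{HW}).

A matrix $N$ is {\bf supported on} a poset if its entry $N_{v'v}$ vanishes unless $v<v'$.
By Section~2.1, every element of $\F(G)$ is supported on $\cD(G)$, and hence is nilpotent.

\subsection{Jordan types and minors}

For a nilpotent matrix $N$ put $R_N(x)=\sum_{j\geq0}x^{j+1}N^j$.
The next lemma is standard; compare \cite{Ga} and \cite{BF}.

\begin{lemma}\label{minors}
\begin{enumerate}
\item[$(i)$] $\sigma_r(N)$ is the largest degree of a minor of $R_N(x)$ of size at most $r$.
\item[$(ii)$] If $N$ is supported on $\cD$, then $\sigma_r(N)\leq c_r(\cD)$.
\item[$(iii)$] If $T_0,B,C$ are constant matrices of sizes $r\times r$, $r\times n$, $n\times r$, then $\deg\det(T_0+BR_N(x)C)\leq\sigma_r(N)$.
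\end{enumerate}
\end{lemma}

{\em Proof.}
Let $\delta_r(N)$ be the largest degree described in $(i)$.
Suppose $N$ is supported on $\cD$.
The $(v',v)$ entry of $R_N$ is a weighted sum over the chains from $v$ to $v'$, a chain with $j$ elements having degree $j$ in $x$.
By Lindstr\"om's lemma \cite{Li}, a minor of size $s$ is a signed sum over families of $s$ disjoint chains.
Hence $\delta_r(N)\leq c_r(\cD)$.

By the Cauchy--Binet formula $\delta_r$ is invariant under conjugation.
A matrix in Jordan form is supported on a disjoint union of chains for which $c_r=\sigma_r$.
The minor joining the two ends of each of its $r$ longest blocks (of all blocks, if there are fewer) is $\pm x^{\sigma_r}$.
This proves $(i)$, and $(ii)$ follows.
The determinant in $(iii)$ is a constant linear combination of minors of $R_N$ of size at most $r$, again by Cauchy--Binet.
\qed

\section{The Jordan type of a pencil in the commutator algebra}

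\begin{theorem}\label{main}
Let $J$ and $G$ be as in Section~2.1.
\begin{enumerate}
\item[$(i)$] For every $M\in\F(G)$ and most $\lambda$ we have $\Lambda^-\leq P(M+\lambda J)\leq\Lambda^+$.
That is, for all $k\geq1$,
\[
\rank(M_0+J)^k\ \leq\ \rank(M+\lambda J)^k\ \leq\ n-\bar c_k(\cD(G)).
\]
The upper bound holds for every $\lambda$.
\item[$(ii)$] $P(M_0+\lambda J)=\Lambda^-$ for every $\lambda\neq0$.
\item[$(iii)$] There is a dense open set of $M\in\F(G)$ such that $P(M)=\Lambda^+$ and $P(M+\lambda J)=\Lambda^+$ for most $\lambda$.
\end{enumerate}
\end{theorem}

The main step is the following.

\begin{proposition}\label{key}
For every $r\geq1$ there is $M\in\F(G)$ with $\sigma_r(M)\geq c_r(\cD(G))$.
\end{proposition}

{\em Proof.}
{\em Step 1: a network.}
For $1\leq f\leq2p+1$ let $\cH_f$ consist of the strings of $\bB_f$ and of $r$ further symbols, called {\bf empty}.
For $f>p$ there are only the empty ones.
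We call the elements $q$ of $\cH=\bigsqcup\cH_f$ {\bf channels}.
A channel $q\in\cH_f$ has level $f(q)=f$ and a length $\mu(q)$, which is $0$ if $q$ is empty.
Choose an injection $\nu:\cH\to\mathbb{N}$ with $\nu(q)<\nu(q')$ whenever $f(q)<f(q')$, and order $\cH$ by $\nu$.
Let $\Xi=(\xi_{q'q})$ be the $\cH\times\cH$ matrix whose entries are distinct indeterminates where $|f(q)-f(q')|=1$, and $0$ elsewhere.

A {\bf node} is a triple $\pi=(a,b,q)$ with $0\leq a,b\leq p$ and $q\in\cH_{a+b+1}$.
It is called empty if $q$ is empty, and {\bf full} otherwise.
Draw an arrow of weight $\xi_{q'q}$ from $(a,b,q)$ to every node of the form $(a+1,b,q')$ or $(a,b-1,q')$.
The weight of a path is the product of the weights of its arrows.
Let $\omega(\pi,\pi')$ be the sum of the weights of those paths from $\pi$ to $\pi'$ that have at least one arrow and only empty interior nodes.

\smallskip
{\em Step 2: the matrix.}
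For a full node $\pi=(a,b,q)$ with $q=(u_1,\dots,u_\mu)$ put $v_j(\pi)=z^au_j$.
These vectors are exactly the elements of $\bB$.
Define $M$, with entries in $K[\xi]$, by
\[
Mv_j(\pi)=v_{j+1}(\pi)\quad(j<\mu),\qquad
Mv_\mu(\pi)=\sum_{\pi'\ {\rm full}}\omega(\pi,\pi')\,v_1(\pi').
\]

We check that $MJ=JM$.
If $b\geq1$, put $\pi^+=(a+1,b-1,q)$, so that $Jv_j(\pi)=v_j(\pi^+)$.
If $b=0$, then $Jv_j(\pi)=0$.
Commutation on $v_j(\pi)$ is clear for $j<\mu$, so consider $v_\mu(\pi)$.
If $b=0$, every node reached from $\pi$ has second coordinate $0$, and both $MJ$ and $JM$ kill $v_\mu(\pi)$.
Let $b\geq1$.
Every full node reached from $\pi^+$ has positive first coordinate, so it equals $(\pi')^+$ for a full node $\pi'$ with positive second coordinate.
A path stays in the rectangle spanned by its ends, and the weights depend only on the channels.
Hence translation by $(1,-1)$ gives $\omega(\pi^+,(\pi')^+)=\omega(\pi,\pi')$.
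This is the required identity $MJv_\mu(\pi)=JMv_\mu(\pi)$.

Since arrows strictly increase the position, $\Phi(M)=G$.
So every specialization of the $\xi$'s in $K$ gives an element of $\F(G)$.

\smallskip
{\em Step 3: a transfer matrix.}
There are $r$ nodes at $(0,p)$, the sources, and $r$ nodes at $(p,0)$, the sinks.
All of them are empty.
Let $T(x)$ be the $r\times r$ matrix whose entry for a source and a sink is the sum, over all paths between them, of the weight of the path times $x^{l}$, where $l$ is the sum of the lengths of the channels of its nodes.
Cutting a path at its full nodes shows that
\begin{equation}\label{transfer}
T(x)=T_0+BR_M(x)C .
\end{equation}
Here $T_0$ has the entries $\omega(\mbox{source},\mbox{sink})$.
The matrix $C$ sends a source $\pi$ to $\sum_{\pi'\ {\rm full}}\omega(\pi,\pi')v_1(\pi')$.
The matrix $B$ sends the last vector $v_\mu(\pi)$ of a full node to $\sum_{\pi'\ {\rm sink}}\omega(\pi,\pi')\pi'$, and kills the other basis vectors.

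We now compute $\det T$ in another way.
Every arrow raises $w=a-b$ by $1$.
A node with given $w\in[-p,p]$ is determined by its channel, which runs through
\[
\cH(w)=\{q: f(q)\equiv w+1 \bmod 2,\ \ |w|+1\leq f(q)\leq2p+1-|w|\}.
\]
The weights from layer $w$ to layer $w+1$ form the submatrix $\Xi[\cH(w+1),\cH(w)]$.
So $T$ is the product of these submatrices, interlaced with the diagonal matrices with entries $x^{\mu(q)}$.
The Cauchy--Binet formula gives
\begin{equation}\label{CB}
\det T(x)=\sum_Xx^{\mu(X)}\prod_{w=-p}^{p-1}\det\Xi[X_{w+1},X_w],
\end{equation}
where $X=(X_w)$ runs over the sequences of $r$-element subsets $X_w\subset\cH(w)$, and $\mu(X)=\sum_w\sum_{q\in X_w}\mu(q)$.
Call $X$ {\bf admissible} if its term is non-zero.
Admissible sequences exist, since we may use the empty channels along any one lattice path.
Let $\mu^*$ be the maximum of $\mu(X)$ over them.

\smallskip
{\em Step 4: $\deg\det T=\mu^*$.}
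Write $X_w=\{q_{w,1}<\dots<q_{w,r}\}$.
The non-zero entries of $\Xi[X_{w+1},X_w]$ are distinct indeterminates.
So its determinant is non-zero exactly when some bijection $X_w\to X_{w+1}$ changes every level by at most $1$.
(The change is then $\pm1$, by parity.)
If $f_1\leq f_2$, $f_1'\leq f_2'$, $|f_1-f_2'|\leq1$ and $|f_2-f_1'|\leq1$, then also $|f_1-f_1'|\leq1$ and $|f_2-f_2'|\leq1$.
Thus such a bijection can be made increasing, and $X$ is admissible if and only if
\begin{equation}\label{adm}
|f(q_{w+1,j})-f(q_{w,j})|\leq1\quad\mbox{for all }w,j.
\end{equation}

For two sequences $X,X'$ define $X\wedge X'$ and $X\vee X'$ by taking the smaller, respectively the larger, of $q_{w,j}$ and $q'_{w,j}$ for each $w,j$.
These are again sequences of $r$-element sets.
The level is a non-decreasing function on $\cH$, so both operations preserve (\ref{adm}).
Moreover
\[
\mu(X\wedge X')+\mu(X\vee X')=\mu(X)+\mu(X').
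\]
Hence the admissible sequences with $\mu(X)=\mu^*$ are closed under $\wedge$, and there is a least one, $X^0$.

Give $\xi_{q'q}$ the degree $\nu(q)$.
The product belonging to $X$ in (\ref{CB}) is homogeneous of degree $\sum_{w<p}\sum_j\nu(q_{w,j})$.
The last set $X_p=\cH(p)$ is the same for all $X$.
So among the admissible sequences with $\mu(X)=\mu^*$, this degree is smallest for $X^0$ and for no other.
The term of $X^0$ therefore does not cancel, and the coefficient of $x^{\mu^*}$ is a non-zero element of $K[\xi]$.

\smallskip
{\em Step 5: $\mu^*\geq c_r(\cD(G))$.}
Take $r$ chains of $\cD(G)$.
The positions occurring in one chain are totally ordered, so they lie on a lattice path from $(0,p)$ to $(p,0)$ with steps $(1,0)$ and $(0,-1)$.
Choose such a path for each chain.
At a given position, a chain meets at most one full node, that is, the vectors $v_j(\pi)$ of at most one $\pi$.
At each position assign distinct nodes to the paths passing through it, as follows.
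Every full node met by some chain is assigned to the path of one such chain, and the remaining paths receive distinct empty nodes.
We obtain $r$ disjoint paths in the network, hence an admissible $X$.
By construction $\mu(X)$ is at least the size of the union of the chains.

Finally, specialize the $\xi$'s in $K$ so that the leading coefficient of $\det T$ remains non-zero.
By (\ref{transfer}) and Lemma~\ref{minors}~$(iii)$ we get $\sigma_r(M)\geq\mu^*\geq c_r(\cD(G))$.
\qed

{\em Proof of Theorem~\ref{main}.}
Since $M+\lambda J\in\F(G)$, the upper bound follows from Lemma~\ref{minors}~$(ii)$, and Greene's theorem translates it into ranks.

For $s\neq0$ let $\theta(s)$ multiply each basis vector of position $(a,b)$ by $s^{a-b}$.
Conjugation by $\theta(s)$ fixes $M_0$, multiplies $J$ by $s^2$, and multiplies every radical elementary map by a positive power of $s$.
So $M+s^{-2}J$ is conjugate to a matrix $N(s)$ that is polynomial in $s$ and has $N(0)=M_0+J$.
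Thus $\rank(M+s^{-2}J)^k\geq\rank(M_0+J)^k$ for most $s$.
As $\rank(M+\lambda J)^k$ takes its maximum for most $\lambda$, this proves $(i)$.

Let $\eta(s)$ multiply each basis vector of position $(a,b)$ by $s^a$.
It conjugates $M_0+J$ to $M_0+sJ$, which proves $(ii)$.

The condition $\sigma_r(M)\geq c_r(\cD(G))$ defines an open subset of the affine space $\F(G)$ by Lemma~\ref{minors}~$(i)$, and a non-empty one by Proposition~\ref{key}.
On the intersection of these sets for $r\leq n$ we have $P(M)=\Lambda^+$.
If $M$ lies in the intersection, so does $M+\lambda J$ for most $\lambda$.
\qed

Let $P$ be the Jordan type of $J$.
If every non-zero $U_f$ is a single string, $\cD(G)$ is the poset $\cD_P$ of \cite{IK}.
It has a chain of $m_{a+b+1}$ elements at each position $(a,b)$.

\begin{corollary}\label{IK}
The largest Jordan type $Q(P)$ of a nilpotent matrix commuting with $J$ is $\Lambda(\cD_P)$.
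Equivalently, $Q(P)$ is the Robinson--Schensted--Knuth shape of the Toeplitz matrix $(m_{p+i-j})_{1\leq i,j\leq p}$.
\end{corollary}

{\em Proof.}
If $M\in\C(J)$ is nilpotent, then so is $\Phi(M)$, and $\cD(\Phi(M))$ is obtained from $\cD_P$ by deleting relations.
So $P(M)\leq\Lambda(\cD_P)$, and equality occurs by Theorem~\ref{main}~$(iii)$.
For the second statement put $(i,j)=(a+1,p-b)$.
The shape of a matrix of non-negative integers is the Greene--Kleitman partition of the poset obtained from the product order by replacing each entry with a chain of that size \cite{Gr1}.
\qed

By Basili's theorem \cite{Ba2}, $Q(P)$ is also the partition $\lambda_U(\cD_P)$ produced by Oblak's process.
So $\Lambda(\cD_P)=\lambda_U(\cD_P)$, which answers the companion question in \cite[Section~1.2]{IK}.

We next determine all values of the rank.
Put
\[
\alpha=\max_S\sum_{f\in S}\corank G_f,\qquad\beta=\sum_f\corank G_f^{\,f},
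\]
where $S$ runs over the sets of positive integers with no two consecutive elements.

\begin{theorem}\label{range}
There is $M\in\F(G)$ with $\corank(M+\lambda J)=e$ for most $\lambda$ if and only if $\alpha\leq e\leq\beta$.
In particular, $(\ref{HW})$ is an equality for all $M\in\F(G)$ and most $\lambda$ if and only if $J$ has no two blocks whose sizes differ by $1$, and $G_f=0$ for all $f\geq2$.
\end{theorem}

{\em Proof.}
Two distinct positions in an antichain satisfy $a<a'$ and $b<b'$ after reordering, so their values of $f=a+b+1$ differ by at least $2$.
At one position an antichain has at most $\corank G_f$ elements, one for each string.
Conversely, for $f\in S$ the positions $(\lfloor(f-1)/2\rfloor,\lceil(f-1)/2\rceil)$ are pairwise incomparable.
Hence $\bar c_1(\cD(G))=\alpha$.
By Theorem~\ref{main} we have $\alpha\leq e\leq\beta$ for every $M$, and $\alpha$ is the least corank on $\F(G)$.

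Let $\fL_0$ be the span of the maps $E(u,u,h)$ with $h\geq1$.
Adjoin the other radical elementary maps one at a time, in order of decreasing $h$, to get $\fL_0\subset\fL_1\subset\dots\subset\fL_t=\ker\Phi$.
Let $e_i$ be the least corank on $M_0+\fL_i$.
Since $J\in\fL_0$, a matrix $M$ attaining $e_i$ has $\corank(M+\lambda J)=e_i$ for most $\lambda$.
We know that $e_t=\alpha$.
It suffices to show that $e_0=\beta$ and $e_i\leq e_{i+1}+1$.

An element of $M_0+\fL_0$ acts on each string by $u_j\mapsto u_{j+1}+g_ju_j$, with $g_j\in zK[z]$ and $u_{\mu+1}=0$.
Its cokernel on the corresponding summand is $K[z]/(z^f,g_1\cdots g_\mu)$.
This has dimension at least $\min(\mu,f)$, with equality for $M_0+J$.
So $e_0=\beta$.

Represent $M\in\C(J)$ on the generators by a matrix $Y$ over $K[z]$, and let $D$ be the diagonal matrix with entry $z^f$ for each $u\in\bB_f$.
Then $V/MV$ is the cokernel of $(D\,|\,Y)$.
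So $\corank M$ is the least order at $z=0$ of a maximal minor of $(D\,|\,Y)$.
Write $\fL_{i+1}=\fL_i+KE$ with $E=E(u,u',h)$, and note that $zE\in\fL_i$.
Let $M'+\tau E$ have corank $e_{i+1}$, where $M'\in M_0+\fL_i$ and $\tau\in K$.
The term $\tau E$ changes one entry of $Y$, so a minor of order $e_{i+1}$ has the form $\Delta_0+\tau z^h\Delta_1$.
The corresponding minors for $M'$ and $M'+zE$ are $\Delta_0$ and $\Delta_0+z^{h+1}\Delta_1$.
One of $\Delta_0$ and $z^h\Delta_1$ has order at most $e_{i+1}$, so one of those two minors has order at most $e_{i+1}+1$.
Thus $e_i\leq e_{i+1}+1$.

For the last statement use $\alpha\leq\sum_f\corank G_f\leq\beta$.
The first inequality is an equality exactly when no two block sizes are consecutive.
The second is an equality exactly when $\ker G_f=\ker G_f^{\,f}$ for all $f$, that is, when $G_f=0$ for $f\geq2$.
\qed

By Theorem~\ref{range}, a better lower bound than (\ref{HW}) must use more than $G$.
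The next one uses the action of $M$ on $V/JV$, filtered by the images of the spaces $\ker J^f$.

\begin{proposition}\label{refined}
For $M\in\F(G)$ and most $\lambda$,
\[
\rank(M+\lambda J)\ \geq\ \dim\Big(JV+\sum_fM^f\ker J^f\Big)\ \geq\ \rank J+\sum_f\rank G_f^{\,f}.
\]
The middle term is the rank of $y+z$ on $\Gr_{(z)}(V)=\bigoplus z^aV/z^{a+1}V$, where $y$ acts as $M$.
\end{proposition}

{\em Proof.}
Let $W=V/zV$ and let $F_f\subset W$ be the image of $\ker J^f$.
Since $z^aV/z^{a+1}V\cong W/F_a$, we have $\Gr_{(z)}(V)\cong W[z]/\sum_fz^fF_f[z]$.
Setting $z=-y$, we see that the cokernel of $y+z$ on this module is $W/\sum_fy^fF_f$.
This proves the last statement.

The first inequality is now the comparison with $\Gr_{(z)}(V)$ of \cite[Proposition~20]{HW1}.
Explicitly, $\eta(s)$ conjugates $M+s^{-1}J$ to a polynomial in $s$ whose value at $s=0$ is the matrix of $y+z$ on $\Gr_{(z)}(V)$.
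The second inequality holds because the graded piece of $\sum_fy^fF_f$ in $F_f/F_{f-1}=U_f$ contains $G_f^{\,f}U_f$.
\qed

\section{Application to the theory of Artinian $K$-algebras}

Now let $V=\bigoplus V_i$ be graded, and let $J$ and all $G_f$ have degree one.
We choose $\bB$ homogeneous.
Let $\Fg(G)$ be the set of elements of degree one in $\F(G)$.
It is $M_0$ plus the span of the radical elementary maps of degree one.

\begin{definition}
{\rm
For integers $d\leq e$ let $U(d,e)$ be the component of degree $d$ of $U_{e-d+1}$.
Let $\kappa(d,e)$ and $\gamma(d,e)$ be the dimensions of the kernel and cokernel of
\[
G_{e-d+1}:U(d,e)\to U(d+1,e+1).
\]
Give $\Pi_i=\{(d,e)\in\mathbb{Z}^2:d\leq i\leq e\}$ the componentwise order.
For $X\subset\Pi_i$ let $X^<$ be the set of elements of $\Pi_i$ strictly below some element of $X$, and write $\kappa(X)$, $\gamma(X)$ for the sums over $X$.
Put
\begin{align*}
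\alpha_i&=\max_{X\subset\Pi_i}\big(\kappa(X)-\gamma(X^<)\big),\\
\beta_i&=\sum_f\dim\ker\big(G_f^{\,f}:(U_f)_{i-f+1}\to(U_f)_{i+1}\big),\\
\varepsilon_i&=\max(0,\dim V_i-\dim V_{i+1}).
\end{align*}
}
\end{definition}

A map of degree one is weak Lefschetz exactly when its kernel on $V_i$ has dimension $\varepsilon_i$ for all $i$.
For $M\in\Fg(G)$ let $k_i(M)$ be the dimension of the kernel of $M+\lambda J$ on $V_i$ for most $\lambda$.

\begin{theorem}\label{graded}
\begin{enumerate}
\item[$(i)$] For each $i$, the values of $k_i$ on $\Fg(G)$ are precisely the integers from $\alpha_i$ to $\beta_i$.
The kernel of any $M\in\Fg(G)$ on $V_i$ has dimension at least $\alpha_i$.
\item[$(ii)$] For all $i$ simultaneously, $k_i(M_0)=\beta_i$, and $k_i(M)=\alpha_i$ for general $M\in\Fg(G)$.
\item[$(iii)$] The pencil $M+\lambda J$ has a weak Lefschetz member for every $M\in\Fg(G)$ if and only if $\beta_i=\varepsilon_i$ for all $i$.
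It has one for some $M\in\Fg(G)$ if and only if $\alpha_i=\varepsilon_i$ for all $i$.
\end{enumerate}
\end{theorem}

{\em Proof.}
An element $\sum_{a<f}z^aw_a$ of $U_f[z]/(z^f)$ is killed by $G_f+z$ exactly when $w_{a-1}=-G_fw_a$ for $0<a<f$ and $G_f^{\,f}w_{f-1}=0$.
So the kernel of $M_0+J$ on $V_i$ has dimension $\beta_i$.
The maps $\theta(s)$ and $\eta(s)$ preserve degrees, so the proof of Theorem~\ref{main} gives $k_i(M)\leq\beta_i=k_i(M_0)$.

Label a basis vector of degree $i$ or $i+1$ and position $(a,b)$ by $(i-a,i+b)\in\Pi_i$.
The vectors labelled $(d,e)$ correspond to a basis of $U(d,e)$ in degree $i$, and of $U(d+1,e+1)$ in degree $i+1$.
The map $M_0$ preserves labels and acts as $G$.
An elementary map has at most one non-zero entry on $V_i$.
For $v\in V_i$ and $v'\in V_{i+1}$ in $\bB$, a radical elementary map sends $v$ to $v'$ exactly when $\pos(v)\prec\pos(v')$, that is, when $v'$ has a strictly smaller label than $v$.
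So the restrictions of $\Fg(G)$ to $V_i$ are the maps $M_0+N$, with $N$ an arbitrary matrix that strictly lowers labels.

Let $X\subset\Pi_i$.
Consider the basis vectors of degree $i$ with label in $X^<$, together with those that have label in $X\setminus X^<$ and are killed by $M_0$.
Any $M\in\Fg(G)$ maps their span into the span of the vectors of degree $i+1$ with label in $X^<$.
Since $\dim U(d,e)-\dim U(d+1,e+1)=\kappa(d,e)-\gamma(d,e)$, the kernel has dimension at least
\[
\kappa(X\setminus X^<)+\kappa(X^<)-\gamma(X^<)\geq\kappa(X)-\gamma(X^<).
\]

For the converse form a bipartite graph.
On one side take the basis vectors of degree $i$ killed by $M_0$, and on the other those of degree $i+1$ outside the image of $M_0$.
Join $v$ to $v'$ if $v'$ has a strictly smaller label.
The largest excess of a set on the first side over its set of neighbours is $\alpha_i$.
By the defect form of Hall's theorem, some matching misses exactly $\alpha_i$ vertices of the first side.
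If $N$ is the matrix of this matching, then $M_0+N$ is a partial permutation matrix with kernel of dimension $\alpha_i$.
Attaining the minimum $\alpha_i$ is an open condition on $\Fg(G)$, so $(ii)$ follows.

To get the intermediate values, enlarge the affine space $M_0+KJ$ to $\Fg(G)$ by adjoining one elementary map at a time.
The least dimension of the kernel on $V_i$ passes from $\beta_i$ to $\alpha_i$ and drops by at most $1$ at each step.
Each of these spaces is stable under adding multiples of $J$, so each of these minima is a value of $k_i$.
This proves $(i)$, and $(iii)$ follows from $(i)$ and $(ii)$.
\qed

For higher powers let $\Gamma$ be the directed graph on $\bB$ with an arrow $v\to v'$ whenever $\deg v'=\deg v+1$ and either $v'=M_0v$ or $\pos(v)\prec\pos(v')$.
Let $\rho(i,k)$ be the largest number of disjoint paths in $\Gamma$ from degree $i$ to degree $i+k$.
Bounds of this kind go back to Poljak \cite{Po}; Knight and Zelevinsky \cite{KZ} used them for commuting operators of opposite degrees.

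\begin{proposition}\label{powers}
For $M\in\Fg(G)$ and most $\lambda$,
\[
\rank\big((M_0+J)^k|V_i\big)\leq\rank\big((M+\lambda J)^k|V_i\big)\leq\rho(i,k).
\]
The lower bound is attained by $M_0$, and the upper bound is attained if $k\leq2$.
For any $k$ and any $t\geq k$, the upper bound for $(V^{\oplus t},G^{\oplus t})$ equals $t\rho(i,k)$ and is attained.
\end{proposition}

{\em Proof.}
The lower bound is proved as before.
For matrices $N_0,\dots,N_{k-1}$ supported on the arrows of $\Gamma$, a minor of $N_{k-1}\cdots N_0|V_i$ is
\begin{equation}\label{CB2}
\sum_{X_1,\dots,X_{k-1}}\ \prod_{j=0}^{k-1}\det N_j[X_{j+1},X_j],
\end{equation}
where $X_j$ is a set of basis vectors of degree $i+j$.
A non-zero term yields disjoint paths, so the upper bound holds.
As $\Fg(G)$ is stable under adding $\lambda J$, it is enough to attain the bound with $\lambda=0$.

Let $\widetilde M$ be the linear combination, with indeterminate coefficients, of the radical elementary maps of degree one and the maps $E(u_j,u_{j+1},0)$ along the strings.
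A specialization with non-zero coefficients is conjugate to an element of $\Fg(G)$, by rescaling the generators.
In a fixed degree, the entries of $\widetilde M$ along the arrows are distinct indeterminates.
So a system of $\rho(i,k)$ disjoint paths gives a non-zero term in (\ref{CB2}) when all $N_j=\widetilde M$.
For $k=1$ this is the only term.
For $k=2$, give the coefficient of $E(u,u',h)$ the multidegree of a basis vector indexed by $u$.
The terms for different $X_1$ then have different multidegrees, and cannot cancel.

Now take copies $\widetilde M_j$ of $\widetilde M$ in independent indeterminates, for $j\in\mathbb{Z}/t$.
Let $M$ map the $j$th summand of $V^{\oplus t}$ to the $(j+1)$st by $\widetilde M_j$.
After a general specialization, and after permuting and rescaling generators, $M$ belongs to $\Fg(G^{\oplus t})$.
On each summand $M^k$ is a product of $k$ independent copies of $\widetilde M$.
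The terms of (\ref{CB2}) then involve different monomials, so this product has rank $\rho(i,k)$ on $V_i$.
Hence $M^k$ has rank $t\rho(i,k)$ in degree $i$.

Finally, by Menger's theorem some $\rho(i,k)$ vertices meet all paths of $\Gamma$ from degree $i$ to degree $i+k$.
Their $t\rho(i,k)$ copies meet all such paths in the graph of $V^{\oplus t}$.
\qed

We now collect the consequences for algebras.
The CoSperner number of $A$ is $\sum_i\min(\dim A_i,\dim A_{i+1})$.

\begin{theorem}\label{algebra}
Let $A$ be a graded Artinian $K$-algebra and let $y,z$ be linear forms.
Let $G_f$ be the maps induced by $y$ on the central simple modules of $(A,z)$.
For most $\lambda$, the form $\ell=y+\lambda z$ satisfies the following.
\begin{enumerate}
\item[$(i)$] $\Lambda^-\leq P(\times\ell)\leq\Lambda^+$, and $\times\ell^k:A_i\to A_{i+k}$ has rank at most $\rho(i,k)$.
\item[$(ii)$] $\alpha_i\leq\dim\ker(\times\ell:A_i\to A_{i+1})\leq\beta_i$ for all $i$.
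\item[$(iii)$] The rank of $\times\ell$ is at least the dimension of the ideal $(z)+\sum_fy^f(0:z^f)$.
If this dimension is the CoSperner number, then $\ell$ is a weak Lefschetz element.
\end{enumerate}
Moreover, if $y$ is a weak Lefschetz element, then $\alpha_i=\varepsilon_i$ for all $i$, whatever the choice of $z$.
\end{theorem}

{\em Proof.}
Apply Theorems~\ref{main} and \ref{graded} and Propositions~\ref{refined} and \ref{powers} with $V=A$, $M=\times y$ and $J=\times z$.
\qed

We have $\sum\beta_i=\beta$, $\beta_i\geq\varepsilon_i$ and $\sum\varepsilon_i=\dim A-{\rm CoSperner}(A)$.
So the sufficient condition of \cite[Theorem~21]{HW1} is the condition $\beta_i=\varepsilon_i$ of Theorem~\ref{graded}~$(iii)$.
The next proposition shows that every value permitted by Theorem~\ref{graded}~$(i)$ occurs for a standard graded algebra, once one more central simple module is added.

\begin{proposition}
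Suppose that $V$ lies in degrees $1,\dots,c$, and let $M\in\Fg(G)$.
Put $N=c+3$ and $B=K[y,z]/(y^N,z^N)$.
There is a standard graded Artinian algebra $A$ with $A\cong V\oplus F$ as a graded $K[y,z]$-module, where $F$ is a free $B$-module independent of $M$.
For $i\leq c$, the numbers $\alpha_i$, $\beta_i$ and $k_i$ are the same for $A$ as for $V$.
\end{proposition}

{\em Proof.}
Take a variable $w_v$ of degree one for each $v\in\bB$, and put
\[
B'=B[w_v:v\in\bB]\big/\big(w_vw_{v'}\ (v\neq v'),\ \ w_v^{\deg v+1}\big).
\]
This is a free $B$-module with basis $1$ and $w_v^j$, $1\leq j\leq\deg v$.
The submodule $\bigoplus_vBw_v^{\deg v}$ is killed by all the $w_v$, and it maps onto $V$ by $w_v^{\deg v}\mapsto v$.
The kernel of this map is therefore an ideal, and we let $A$ be the quotient of $B'$ by it.

The form $y+\lambda z$ is injective on $F_i$ for $i\leq c$, so $k_i$ is unchanged.
The summand $F$ contributes only to $U_N$, and $(U_N)_{i-N+1}=0$, so $\beta_i$ is unchanged.
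In $\Pi_i$ it contributes nothing to $\kappa$, and it contributes to $\gamma$ only at labels with $e\geq N-2>c$.
Such a label lies below no label with $\kappa\neq0$, so $\alpha_i$ is unchanged.
\qed

\section{Examples}

The first example shows how $G$ affects the upper bound.
The second shows that Theorem~\ref{range} has no analogue for higher powers.
The last two illustrate Theorem~\ref{algebra}.

\begin{example}
{\rm
Let $J$ have type $(2,2,1)$.
The positions are $(0,1)\prec(0,0)\prec(1,0)$, carrying $2$, $1$ and $2$ basis vectors.
If $G_2\neq0$, then $\cD(G)$ is a chain and $\Lambda^+=(5)$.
If $G_2=0$, then $c_1=3$ and $c_2=5$, so $\Lambda^+=(3,2)$, while $\Lambda^-=(2,2,1)$.
}
\end{example}

\begin{example}
{\rm
Let $J$ have type $(3,3)$ and let $G_3\neq0$.
The modules given by $M\in\F(G)$ are
\[
V\cong K[y,z]/(z^3,g),\qquad g=y^2+g_1y+g_2,\quad g_1,g_2\in zK[z].
\]
Put $\ell=y+\lambda z$.
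If $g_2$ has order one, then $\ell$ generates the maximal ideal and $\ell^2$ has rank $4$.
Otherwise the initial form of $g$ is a quadric, coprime to $\ell$ for most $\lambda$.
Then the ideal $(g,\ell^2)$ of $K[[y,z]]$ has colength $4$ and contains $z^3$, so $\ell^2$ has rank $2$.
The intermediate value $3$ never occurs.
}
\end{example}

\begin{example}
{\rm
Let $A=K[y,z]/(y^4,y^2z,z^2)$.
Its Hilbert function is $(1,2,2,1)$ and its CoSperner number is $4$.
Here $U_2$ has basis $1,y$ and $U_1$ has basis $y^2,y^3$.
The right side of (\ref{HW}) is $2+1+0=3$, so the criterion of \cite{HW1} does not apply to $z$.
On the other hand
\[
(z)+y(0:z)+y^2A=(z,y^2)
\]
has dimension $4$, and Theorem~\ref{algebra}~$(iii)$ gives the WLP.
}
\end{example}

\begin{example}
{\rm
Let ${\rm char}\,K=0$, and let $A=K[x_1,x_2,z,s,t]/{\rm Ann}(F)$ be the Gorenstein algebra of Perazzo's cubic
\[
F=X_1S^2+ZST+X_2T^2.
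\]
Its Hilbert function is $(1,5,5,1)$.
We have $z^2=0$ and $U_2\cong K[s,t]/(s^2,t^2)$, and $U(1,1)$ has basis $x_1,x_2$.
Since $x_jA_1\subset zA_1$, we get $\kappa(1,1)=2$ for every $y$.
The only label of $\Pi_1$ below $(1,1)$ with $\gamma\neq0$ is $(0,1)$, and $\gamma(0,1)=1$ for general $y$.
Hence $\alpha_1\geq1>0=\varepsilon_1$.
Thus the well-known failure of the WLP for $A$ can be read off from the central simple modules of $(A,z)$.
}
\end{example}

\end{document}
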